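\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Z}[1]{\ensuremath{\mathbb{Z}_{#1}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Vin}{V_{\rm in}}

\title{Exact vacuum stability in the Z2xZ2 3HDM\\ with two component DM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the tree level vacuum problem of the three Higgs doublet model
(3HDM) with a $\Z2\times\Z2$ symmetry and real couplings. For all
values of its 15 parameters, including those with flat quartic
directions, we determine when the full potential is bounded from below
and give its global minimum in closed form. We obtain explicit
necessary and sufficient inequalities for the vacuum with two dark
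matter (DM) candidates to be the global minimum. They follow from a
reduction that holds for complex couplings and for any number of inert
doublets. We also prove that stability is monotonic in the physical
phase of the complex model. Finally, we obtain the exact stability
condition for a four doublet model with three DM components, real
inert couplings and non-negative Higgs portal couplings.
\end{abstract}

\section{Introduction}

Extra scalar doublets are an economical way of adding dark matter (DM)
to the Standard Model. A doublet that is odd under an unbroken $\Z2$
contains a stable particle. With two such inert doublets and the
$\Z2\times\Z2$ symmetry of Weinberg's potential~\cite{Weinberg}, one
has two DM components~\cite{HS,Boto2024,Romao2025}. This scenario
requires a potential that is bounded from below (BFB), and one usually
demands that the vacuum $(0,0,v)$, called \texttt{2-Inert}, be its
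global minimum.

For real couplings, Ref.~\cite{HS} compared \texttt{2-Inert} with a
list of other stationary points. Refs.~\cite{Boto2024,Romao2025} found
two competitors missing from that list. They checked the enlarged list
by numerical minimization, within the region allowed by the sufficient
BFB conditions of Refs.~\cite{GOO,Boto2022}.

More is now known about the quartic part of the potential. Following
the solution of the $U(1)\times U(1)$ case~\cite{Faro} and the
necessary conditions of Ref.~\cite{JLM}, exact tests of its positivity
were given for real~\cite{AA1} and complex~\cite{AA2} couplings. They
examine 28 and up to 30 stationary configurations, respectively, and
reach singular couplings by deforming the potential. Neither includes
the quadratic terms. They leave open which vacuum is the deepest, and
whether the potential is BFB when its quartic part has flat directions.

Here we treat the full potential, at tree level. For real couplings we
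minimize it exactly over all angles and phases, and show that the result
is a quadratic function of the squared norms on each of a few polyhedral
cones. This answers both open questions, in Eqs.~\eqref{eq:flat} and
\eqref{eq:Vmin}, and it replaces the test of Ref.~\cite{AA1} by
inequalities that need no deformation. We then derive the necessary and
sufficient conditions for \texttt{2-Inert} to be the global minimum,
which are collected in Sec.~\ref{sec:procedure}. We apply these
results to complex couplings and to three DM components.

\section{The Model}

In all formulas $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and
sums run over $k$. We define $r_k=\phi_k^\dagger\phi_k$ and
$\kappa_k=\phi_i^\dagger\phi_j$. The potential is $V=V_2+V_4$, with
$V_4=V_r+U$ and
\begin{equation}
\label{eq:V}
\begin{gathered}
V_2=\sum m_{kk}^2r_k\,,\qquad
V_r=\sum\left(\lambda_kr_k^2+a_kr_ir_j\right),\\
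U=\sum\left[b_k|\kappa_k|^2+\re(d_k\kappa_k^2)\right].
\end{gathered}
\end{equation}
In the notation of Ref.~\cite{Romao2025},
\begin{equation}
a=(\lambda_6,\lambda_5,\lambda_4),\quad
b=(\lambda_9,\lambda_8,\lambda_7),\quad
d=2(\lambda''_{12},\lambda''^{\,*}_{11},\lambda''_{10}).
\end{equation}
We will also use
\begin{equation}
\gamma_k^\pm=b_k\pm|d_k|\,,\qquad D=d_1d_2d_3\,.
\end{equation}
Rephasing the doublets changes the phases of the $d_k$ freely, subject
to keeping $D$ fixed.

A Hermitian matrix $K$ has the form $K_{ij}=\phi_i^\dagger\phi_j$
exactly when it is positive semidefinite and singular~\cite{MN}. The
allowed field space is therefore given by $r_k\ge0$ and
\begin{equation}
\label{eq:orbit}
|\kappa_k|^2\le r_ir_j\,,\qquad
\det K=r_1r_2r_3-\sum r_k|\kappa_k|^2
+2\re(\kappa_1\kappa_2\kappa_3)=0\,.
\end{equation}
Neutral directions have rank one and charge breaking directions have
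rank two.

\section{Model Consistency}

\subsection{BFB}

\subsubsection{The angular minimum}

Let $E(r)$ be the minimum of $U$ on the compact set~\eqref{eq:orbit} at
fixed $r=(r_1,r_2,r_3)$. We take real couplings unless stated
otherwise. Define the set of triples
\begin{equation}
\Gamma=
\begin{cases}
\{(\gamma_1^-,\gamma_2^-,\gamma_3^-)\}, & D\le0,\\[1mm]
\{(\gamma_1^+,\gamma_2^-,\gamma_3^-),\
  (\gamma_1^-,\gamma_2^+,\gamma_3^-),\
  (\gamma_1^-,\gamma_2^-,\gamma_3^+)\}, & D>0.
\end{cases}
\end{equation}
For $D>0$ we also need
\begin{equation}
\begin{gathered}
\rho_k=r_k/|d_k|\,,\qquad R_k=b_k/|d_k|\,,\qquad C_k=R_iR_j-R_k\,,\\
L=\sum C_k\rho_k\,,\qquad \Delta=1+2R_1R_2R_3-\sum R_k^2\,,
\end{gathered}
\end{equation}
and, for a real number $\omega$,
\begin{equation}
\label{eq:tau}
\begin{aligned}
\tau_k&=\rho_k-R_k\omega\,, &
h_k&=R_i\rho_j+R_j\rho_i-\rho_k-C_k\omega\,,\\
\ell_0&=\tau_1+\tau_2+\tau_3-\omega\,,\quad &
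\ell_k&=\omega+\tau_i+\tau_j-\tau_k\,.
\end{aligned}
\end{equation}
Tab.~\ref{tab:forms} lists quadratic forms $F(r)$, each with a domain
in the octant $r_k\ge0$. There are at most five for $D\le0$ and at most
eleven for $D>0$.

\begin{table}[htb]
\centering
\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|}\hline
Name & Class & $F(r)$ & Present if & Domain\\\hline
$\texttt{O}_k$ & 0 & $\gamma_k^-r_ir_j$ & always & octant\\\hline
$\texttt{N}_\gamma$ & 0 & $\sum\gamma_kr_ir_j$ & always & octant\\\hline
$\texttt{P}_\gamma$ & 1 &
$\frac12\sum\gamma_kr_ir_j
 -\frac{\gamma_1\gamma_2\gamma_3}{4}\sum\frac{r_k^2}{\gamma_k^2}$ &
$\gamma_1\gamma_2\gamma_3>0$ & $\triangle(r_k/|\gamma_k|)$\\\hline
\texttt{sCPv} & 1 & $\sum b_kr_ir_j-\frac D2\sum\rho_k^2$ &
$D>0$ & $\triangle(\rho_k)$\\\hline
\texttt{Q} & 2 & $F_{\texttt{sCPv}}-\frac{DL^2}{2\Delta}$ &
$D>0$, $\Delta\ne0$ & Eq.~\eqref{eq:domQ}\\\hline
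\end{tabular}
\caption{The quadratic forms that determine $E(r)$. Here $k=1,2,3$ and
$\gamma\in\Gamma$. The symbol $\triangle$ means that the three numbers
obey the non-strict triangle inequalities.}
\label{tab:forms}
\end{table}

The domain of \texttt{Q} is defined by setting $\omega=L/\Delta$ and
requiring
\begin{equation}
\label{eq:domQ}
\ell_0,\ell_1,\ell_2,\ell_3\ \text{all}\ge0\ \text{or all}\le0\,,
\qquad \omega h_k\ge0\quad(k=1,2,3).
\end{equation}
All of $\omega$, $\ell_0$, $\ell_k$ and $h_k$ are then linear in $r$.
Every domain is thus a finite union of closed polyhedral cones. We will
prove that, for all real couplings,
\begin{equation}
\label{eq:E}
\boxed{\,E(r)=\min\{F(r):\ F\text{ is present and }r
\text{ is in its domain}\}\,}
\end{equation}
together with two further properties.
\begin{itemize}
\item[(a)] On its domain, each $F(r)$ is the value of $U$ at a field
configuration with the given $r$.
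\item[(b)] If a form of class 1 or 2 attains the minimum in
Eq.~\eqref{eq:E} at a boundary point of its domain, a form of lower
class also attains it there.
\end{itemize}
For generic couplings these forms are among the stationary branches of
Ref.~\cite{AA1}. What we add is that Eq.~\eqref{eq:E} has no exceptions
and that all the domains are polyhedral. Both facts are needed to treat
the full potential.

The form $\texttt{O}_k$ is realized by taking $\phi_i$ parallel to
$\phi_j$, with the best relative phase, and $\phi_k$ orthogonal to
them. If $r_k=0$, then $E=\min(0,\gamma_k^-)r_ir_j$, which is attained
by $\texttt{O}_k$ or $\texttt{O}_i$. When looking for the minimum we may
therefore assume that all $r_k>0$.

\subsubsection{Neutral and planar directions}
\label{sec:triangle}

We first recall the triangle construction of Refs.~\cite{Branco,Faro}.
Consider $f=\sum c_kr_ir_j\cos(\theta_i-\theta_j)$, and call the angles
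collinear if all three cosines are $\pm1$. If $c_1c_2c_3\le0$, collinear
angles minimize the three terms simultaneously. If $c_1c_2c_3>0$, we
write
\begin{equation}
\label{eq:triangle}
f=\frac{c_1c_2c_3}{2}\left(\Big|\sum\frac{r_k}{c_k}e^{i\theta_k}\Big|^2
-\sum\frac{r_k^2}{c_k^2}\right).
\end{equation}
The modulus can vanish exactly when the $r_k/|c_k|$ form a triangle. If
they do not, or if the triangle is degenerate, the minimum is again at
collinear angles.

We call a configuration planar if, up to rephasing,
$\phi_k=\sqrt{r_k}\,(\sin\frac{\theta_k}{2},\cos\frac{\theta_k}{2})^T$.
Multiplying one doublet by the imaginary unit reverses the signs of two
of the $d_k$. With such factors we can arrange, for any
$\gamma\in\Gamma$, that
\begin{equation}
\label{eq:planar}
U=\sum\gamma_k|\kappa_k|^2
=\tfrac12\sum\gamma_kr_ir_j\left[1+\cos(\theta_i-\theta_j)\right].
\end{equation}
A closed triangle gives $\texttt{P}_\gamma$. Collinear angles give
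$\texttt{N}_\gamma$, or else $\gamma_kr_ir_j\ge F_{\texttt{O}_k}$.

Along neutral directions $U=\sum b_kr_ir_j+f$, where $c_k=d_k$ and
$\theta_k$ is twice the phase of $\phi_k$. For $D>0$ a closed triangle
gives \texttt{sCPv}. Collinear angles give some $\texttt{N}_\gamma$, or
the larger value $\sum\gamma_k^+r_ir_j$. This proves (a) and (b) for
classes 0 and 1.

\subsubsection{The role of the phase}
\label{sec:phase}

In this subsection the $d_k$ are complex. Using complex conjugation if
necessary, we write $d_k=-|d_k|e^{i\delta_k}$ with
$\Phi=\sum\delta_k\in[0,\pi]$. The real models are $\Phi=0$ for $D\le0$
and $\Phi=\pi$ for $D>0$. We show that, at fixed $b_k$ and $|d_k|$,
\begin{equation}
\label{eq:mono}
E(r;\Phi')\le E(r;\Phi)\qquad\text{for }0\le\Phi'\le\Phi\le\pi\,.
\end{equation}

Take any configuration at phase $\Phi$. Let
$\psi_k\equiv\delta_k+2\arg\kappa_k$, with $|\psi_k|\le\pi$, and let
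$\Theta=\sum\arg\kappa_k$. A vanishing $\kappa_k$ is assigned any
argument. Then
\begin{equation}
U=\sum|\kappa_k|^2\left(b_k-|d_k|\cos\psi_k\right),\qquad
\sum\psi_k\equiv\Phi+2\Theta\pmod{2\pi}.
\end{equation}
Any $\psi_k$ and $\Theta$ obeying this congruence come from some choice
of the $\arg\kappa_k$. The determinant depends on these arguments only
through the term $2|\kappa_1\kappa_2\kappa_3|\cos\Theta$. Define
$\Omega\in[0,\pi]$ by $\cos\Omega=\cos2\Theta$. The congruence implies
$\sum|\psi_k|\ge|\Phi-\Omega|$. We now build a configuration at phase
$\Phi'$ without increasing $U$.
\begin{itemize}
\item If $\Omega\le\Phi'$, keep the $|\kappa_k|$ and take
$\Theta'=\pm\Theta$ with $2\Theta'\equiv-\Omega$. Choose
$0\le\psi_k'\le|\psi_k|$ with sum $\Phi'-\Omega$. Then
Eq.~\eqref{eq:orbit} still holds and $U$ has not increased.

\item If $\Omega>\Phi'$, take $\psi'_k=0$ and $2\Theta'\equiv-\Phi'$.
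This replaces $U$ by $\sum\gamma_k^-|\kappa_k|^2\le U$. Now
$|\cos\Theta'|\ge|\cos\Theta|$ and the sign of $\cos\Theta'$ is free, so
we can have $\det K\le0$ or $\det K\ge0$ as we wish. If all
$\gamma_k^-\ge0$, choose $\det K\le0$ and scale all the $\kappa_k$ down
until the determinant vanishes. If some $\gamma_k^-<0$, choose
$\det K\ge0$ and increase that $|\kappa_k|$ until the determinant
vanishes. This happens at the latest at $|\kappa_k|^2=r_ir_j$, where
$\det K\le-(\sqrt{r_i}|\kappa_i|-\sqrt{r_j}|\kappa_j|)^2$. Neither
operation increases $U$.
\end{itemize}
This proves Eq.~\eqref{eq:mono}. For $\Phi'=\Phi=0$ we may take all
$\delta_k=0$, and both cases end with $\psi_k'=0$. The matrix $K$ is
then real, so the minimum is planar. With Sec.~\ref{sec:triangle}, this
proves Eq.~\eqref{eq:E} for $D\le0$.

\subsubsection{The remaining charge breaking directions}

We return to real couplings, with $D>0$, and rephase so that all
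$d_k>0$. Let $K$ minimize $U$ at fixed $r$. Rank one was treated in
Sec.~\ref{sec:triangle}, so let $K$ have rank two. Stationarity under
rephasing of the doublets shows that $J=d_k\im\kappa_k^2$ does not
depend on $k$.

Suppose that $J=0$. Each $\kappa_k$ is then real or imaginary, and
contributes $\gamma_k^+|\kappa_k|^2$ or $\gamma_k^-|\kappa_k|^2$,
respectively. If $\kappa_1\kappa_2\kappa_3$ is real, an even number of
the $\kappa_k$ can be counted as imaginary and the configuration is
planar. Its $U$ is at least the value~\eqref{eq:planar} for some
$\gamma\in\Gamma$. If the product is imaginary, Eq.~\eqref{eq:orbit}
gives $\sum|\kappa_k|^2/(r_ir_j)=1$, and so
$U\ge\min_kF_{\texttt{O}_k}$. In both cases a form of class 0 or 1
attains $E(r)$.

Suppose now that $J\ne0$. Near a matrix of rank two the only constraint
is $\det K=0$, so the gradients of $\det K$ and $U$ are linearly
dependent. None of the derivatives
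$\partial U/\partial\kappa_k=b_k\kappa_k^*+d_k\kappa_k$ vanishes,
because $\im(\kappa_k\,\partial U/\partial\kappa_k)=J$. There is
therefore a real $\omega$ such that
\begin{equation}
\label{eq:lag}
\kappa_i\kappa_j-r_k\kappa_k^*
+\omega\,(b_k\kappa_k^*+d_k\kappa_k)=0\,.
\end{equation}
If $\omega$ were zero, these equations would give
$|\kappa_k|^2=r_ir_j$ for all $k$, which means rank one. Hence
$\omega\ne0$. Also, no two doublets are parallel: if $\phi_k$ were
parallel to $\phi_i$, the first two terms of Eq.~\eqref{eq:lag} would
cancel. Thus $|\kappa_k|^2<r_ir_j$ for all $k$.

Setting $\kappa_k=\sqrt{d_id_j}\,w_k$ and using Eq.~\eqref{eq:tau}, we
get
\begin{equation}
\label{eq:w}
w_iw_j=\tau_kw_k^*-\omega w_k\,.
\end{equation}
Multiply the equation containing $\tau_i$ by $w_j^*$, and the conjugate
of the equation containing $\tau_j$ by $w_i$. Subtracting, and using
Eq.~\eqref{eq:w} again,
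\begin{align}
|w_j|^2w_k-|w_i|^2w_k^*&=\tau_iw_i^*w_j^*-\tau_jw_iw_j\nonumber\\
&=(\tau_k\tau_i+\omega\tau_j)\,w_k-(\tau_j\tau_k+\omega\tau_i)\,w_k^*\,.
\end{align}
Since $J\ne0$, the numbers $w_k$ and $w_k^*$ are linearly independent
over the reals. This gives the first of the relations
\begin{equation}
\label{eq:mod}
|w_k|^2=\tau_i\tau_j+\omega\tau_k\,,\qquad
\re w_k^2=\tfrac12\left(\omega^2+\tau_k^2-\tau_i^2-\tau_j^2\right).
\end{equation}
In particular some $\tau_k$ is nonzero. For that $k$, the second
relation follows from the squared modulus of Eq.~\eqref{eq:w},
\begin{equation}
|w_i|^2|w_j|^2=(\tau_k^2+\omega^2)|w_k|^2-2\omega\tau_k\re w_k^2\,.
\end{equation}
It then holds for all $k$, because multiplying Eq.~\eqref{eq:w} by $w_k$
gives
\begin{equation}
\label{eq:W}
w_1w_2w_3=\tau_1\tau_2\tau_3+\omega\,(\tau_k^2-w_k^2)\,,
\end{equation}
so that $\tau_k^2-w_k^2$ does not depend on $k$.

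The sum and the difference of the relations~\eqref{eq:mod} factorize,
\begin{equation}
\label{eq:factor}
4(\re w_k)^2=\ell_i\ell_j\,,\qquad 4(\im w_k)^2=\ell_0\ell_k\,.
\end{equation}
Hence $\ell_0,\dots,\ell_3$ are nonzero and have the same sign.
Conversely, take any real $\omega$ for which they are all $\ge0$
($\sigma=1$) or all $\le0$ ($\sigma=-1$). Then
\begin{equation}
\label{eq:sol}
w_k=-\frac{\sigma}{2}\left(\sqrt{\ell_i\ell_j}
+i\sqrt{\ell_0\ell_k}\right)
\end{equation}
satisfies Eq.~\eqref{eq:mod}. It also satisfies Eq.~\eqref{eq:w},
because $\ell_k-\ell_0=2(\omega-\tau_k)$ and
$\ell_i+\ell_j=2(\omega+\tau_k)$. We note that
$\frac14\sqrt{\ell_0\ell_1\ell_2\ell_3}$ is Brahmagupta's area for a
cyclic quadrilateral with signed sides $\tau_1,\tau_2,\tau_3,\omega$.
Charge breaking adds a fourth side to the triangle of \texttt{sCPv}.

We now insert Eqs.~\eqref{eq:mod} and \eqref{eq:W} into
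Eqs.~\eqref{eq:orbit} and \eqref{eq:V}, with $\rho_k=\tau_k+R_k\omega$.
The result is
\begin{align}
r_ir_j-|\kappa_k|^2&=d_id_j\,\omega h_k\,,\label{eq:minor}\\
\det K&=D\omega^2\Big[\sum C_k\tau_k+(R_1R_2R_3-1)\,\omega\Big]
=D\omega^2(L-\Delta\omega)\,,\label{eq:det}\\
U&=D\Big[\sum R_k(\tau_i\tau_j+\omega\tau_k)
+\tfrac32\omega^2-\tfrac12\sum\tau_k^2\Big]\nonumber\\
&=F_{\texttt{sCPv}}+D\left(\tfrac32\Delta\omega^2-2L\omega\right).
\label{eq:U}
\end{align}
If $\Delta\ne0$, the condition $\det K=0$ fixes $\omega=L/\Delta$, and
then $U=F_{\texttt{Q}}$. All the inequalities~\eqref{eq:domQ} are
strict, so $r$ is in the interior of the domain. Conversely, at any
point of that domain Eq.~\eqref{eq:sol} gives a configuration obeying
Eq.~\eqref{eq:orbit}, with $U=F_{\texttt{Q}}$. This proves (a) and (b)
for \texttt{Q}.

If $\Delta=0$, Eq.~\eqref{eq:det} forces $L=0$. Along the
family~\eqref{eq:sol} the determinant then vanishes and $U$ is
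independent of $\omega$. Move $\omega$ towards zero at fixed $r$, and
stop when one of $\ell_0,\dots,\ell_3$ or one of the
minors~\eqref{eq:minor} first vanishes. This happens at the latest at
$\omega=0$. We reach a minimizer with $J=0$ or with two parallel
doublets. It cannot have both rank two and $J\ne0$, so a form of class 0
or 1 attains $E(r)$. The proof of Eq.~\eqref{eq:E} is complete.

\subsubsection{Necessary and sufficient conditions}
\label{sec:bfb}

For each form that is present, define a symmetric matrix $B$ by
\begin{equation}
V_r+F=\tfrac12\,r^TB\,r\,.
\end{equation}
Recall that $B$ is copositive if $r^TBr\ge0$ on the octant. With
$\bar B_{ij}=B_{ij}+\sqrt{B_{ii}B_{jj}}$, this is equivalent
to~\cite{Kannike}
\begin{equation}
\label{eq:cop}
\begin{gathered}
B_{kk}\ge0\,,\qquad \bar B_{ij}\ge0\,,\\
\sqrt{B_{11}B_{22}B_{33}}+\sum B_{ij}\sqrt{B_{kk}}
+\sqrt{2\bar B_{12}\bar B_{23}\bar B_{31}}\ge0\,.
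\end{gathered}
\end{equation}
Let $e=(1,1,1)^T$ and let $\adj B$ be the adjugate of $B$. \emph{For all
real couplings, $V_4\ge0$ if and only if both of the following hold.}
\begin{itemize}
\item[(B1)] The matrices of class 0 are copositive.
\item[(B2)] For each form of class 1 or 2 that is present, either
$\det B\ge0$ or the vector $(\adj B)\,e$ lies outside its domain.
\end{itemize}

Necessity follows from (a), since $r=(\adj B)e$ gives
$r^TBr=(\det B)\,e^Tr$.

For sufficiency, assume (B1) and suppose that $V_r+E$ has a negative
minimum on the simplex $e^Tr=1$. Among all minimizers $r$ and all forms
attaining $E(r)$, choose a pair of lowest class. By (B1) the class is
not 0, and by (b) the point $r$ is interior to the domain. By (a) it is a
local minimum of $r^TBr$ on the plane $e^Tr=1$. Hence $Br=\nu e$ with
$\nu=r^TBr<0$, and $B$ is positive semidefinite on the plane orthogonal
to $e$.

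If $Bz=0$ for some $z\ne0$, then $\nu\,e^Tz=z^TBr=0$. We could move $r$
along $z$, at constant value, to the boundary of the domain. By (b) this
contradicts the choice of class. So $B$ is invertible and has exactly
one negative eigenvalue. Then $\det B<0$ and
$(\adj B)e=(\det B/\nu)\,r$ lies in the domain, which violates (B2).

\subsubsection{Flat directions}

When $V_4$ has flat directions, the quadratic terms matter. For real
couplings we find
\begin{equation}
\label{eq:flat}
\boxed{\,V\text{ is BFB}\iff V_4\ge0,\text{ and }V_2\ge0
\text{ wherever }V_4=0\,}
\end{equation}
and in that case $V$ attains its minimum. This equivalence fails for
general potentials, as pointed out for two doublets in Ref.~\cite{TS}.
For instance,
$(\phi_1^\dagger\phi_1)^2+m^2\re(\phi_1^\dagger\phi_2)$ satisfies the
right-hand side and is unbounded.

Necessity is clear. For sufficiency, Eq.~\eqref{eq:E} allows us to use a
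standard argument of quadratic programming~\cite{Eaves}. It is enough to
treat one form on one polyhedral cone of its domain. Write $r$ as a
combination of the generators of that cone, with coefficients $x_n\ge0$.
The potential becomes $g(x)=c^Tx+x^TGx$. By (a), $G$ is copositive, and
$c^Tz\ge0$ whenever $z\ge0$ and $z^TGz=0$.

If there is no such $z\ne0$, then $g$ grows at infinity and attains its
minimum. If there is one, it minimizes $x^TGx$ on $x\ge0$, so $Gz\ge0$.
For $x\ge0$ and $t\ge0$ we then have
\begin{equation}
g(x)-g(x-tz)=t\,c^Tz+2t\,x^TGz\ge0\,.
\end{equation}
Increasing $t$ until a component of $x-tz$ vanishes removes one
generator without increasing $g$. Induction on the number of generators
finishes the proof.

\subsection{Vacua}

\subsubsection{Possible Vacua: Arbitrary masses}

Let the couplings be real and $V$ be BFB. For a nonempty set
$I\subseteq\{1,2,3\}$, let $B_I$ be the corresponding principal
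submatrix of $B$, and let $M_I$ be the vector of the $m_{kk}^2$ with
$k\in I$. Call the pair $(F,I)$ allowed if $B_I$ is positive definite
and the point
\begin{equation}
r_I=-B_I^{-1}M_I\,,\qquad r_k=0\quad(k\notin I)\,,
\end{equation}
is in the domain of $F$. The global minimum is
\begin{equation}
\label{eq:Vmin}
\boxed{\,V_{\min}=\min\left(\{0\}\cup
\left\{-\tfrac12M_I^TB_I^{-1}M_I:\ (F,I)\text{ allowed}\right\}\right)}
\end{equation}

Indeed, by (a) every entry is a value of $V$. Conversely, choose a
global minimum with the smallest set $I$ of nonzero $r_k$ and, subject to
this, with a form of lowest class. If $I$ is empty, $V_{\min}=0$.
Otherwise (a) and (b) show that $r_I$ is an unconstrained local minimum
of $M_I^Tr_I+\frac12r_I^TB_Ir_I$. Thus $B_Ir_I=-M_I$ and $B_I$ is
positive semidefinite. A null vector of $B_I$ would let us move, at
constant $V$, until a norm vanishes or we reach the boundary of the
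domain. Both are excluded by our choice, so $(F,I)$ is allowed.

\subsubsection{Possible Vacua: Competitors of an inert minimum}
\label{sec:inert}

The next step is more general. Consider a Higgs doublet $\phi_h$ and any
number of inert doublets, denoted collectively by $\chi$. Let $V$ be any
renormalizable potential that is even under $\chi\to-\chi$, with real or
complex couplings. Write $\phi_h=\sqrt s\,n$ with $n^\dagger n=1$. Then
\begin{equation}
V=\lambda_h(s^2-2s_0s)+s\,A(n,\chi)+V_2(0,\chi)+V_4(0,\chi)\,,
\end{equation}
where $A$ is quadratic in $\chi$. We take $\lambda_h>0$ and
$s_0=v^2/2>0$. The inert vacuum $s=s_0$, $\chi=0$ has depth
$\Vin=-\lambda_hs_0^2$. We assume that all inert scalars have positive
squared masses there, that is,
\begin{equation}
\mathcal M\equiv V_2(0,\chi)+s_0A(n,\chi)>0\qquad\text{for }\chi\ne0\,.
\end{equation}
Direct expansion gives two identities,
\begin{equation}
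\label{eq:ident}
V-\Vin=
\begin{cases}
\mathcal M+V_4\big(\sqrt{s-s_0}\,n,\chi\big), & s\ge s_0,\\[1mm]
(1-t)\,\mathcal M+t^2\big[V(0,\chi/\sqrt t)-\Vin\big], & s<s_0,
\end{cases}
\end{equation}
where $t=1-s/s_0$. It follows that \emph{the inert vacuum is a global
minimum if and only if}
\begin{equation}
\label{eq:red}
V_4\ge0\qquad\text{and}\qquad V(0,\chi)\ge\Vin\ \text{ for all }\chi\,.
\end{equation}
Both conditions are clearly necessary, and Eq.~\eqref{eq:ident} shows
that they suffice. Flat directions need no separate treatment.

Moreover, \emph{every other local minimum, deeper or not, has
$\phi_h=0$.} Suppose that there were one with $s>0$ and $\chi\ne0$. The
function $p(s',y)=V(\sqrt{s'}\,n,\sqrt y\,\chi)$ is a quadratic
polynomial with a local minimum at $(s,1)$. It is therefore convex, and
$(s,1)$ is its global minimum. But its gradient at $(s_0,0)$ is
$(0,\mathcal M)$, so convexity gives $p(s,1)\ge p(s_0,0)+\mathcal M$,
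which is a contradiction.

The closest earlier results are the case by case comparisons of
Ref.~\cite{HS} and the theorem of Ref.~\cite{Theorem}. The latter shows,
for a class of potentials with a doublet and further multiplets, that a
minimum in which only the doublet has a vev lies below the extrema with
mixed vevs.

\subsubsection{Global minimum procedure}
\label{sec:procedure}

We apply Eq.~\eqref{eq:red} to \texttt{2-Inert}, with $\phi_h=\phi_3$,
$\lambda_h=\lambda_3=m_h^2/(2v^2)$ and complex couplings allowed. Let
$H_1$ and $H_2$ be the lighter neutral states of $\phi_1$ and $\phi_2$.
Their portal couplings are $\Lambda_3=\frac12(a_2+\gamma_2^-)$ and
$\Lambda_2=\frac12(a_1+\gamma_1^-)$, and their squared masses are
$m_{11}^2+\Lambda_3v^2$ and $m_{22}^2+\Lambda_2v^2$. Define
\begin{equation}
\begin{gathered}
\mu_1=\frac{\Lambda_3v^2-m_{H_1}^2}{\sqrt{\lambda_3}\,v^2}\,,\qquad
\mu_2=\frac{\Lambda_2v^2-m_{H_2}^2}{\sqrt{\lambda_3}\,v^2}\,,\\
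\lambda_x=\lambda_4+\min(0,\lambda_7-2|\lambda''_{10}|)\,.
\end{gathered}
\end{equation}
With $x_0=\sqrt{-\Vin}$, the angular minimum of $V-\Vin$ at $r_3=0$ is
\begin{equation}
\lambda_1r_1^2+\lambda_2r_2^2+\lambda_xr_1r_2
-2x_0(\mu_1r_1+\mu_2r_2)+x_0^2\,.
\end{equation}
By homogeneity, this is non-negative for all $r_1,r_2\ge0$ exactly when
it is a copositive form in $(r_1,r_2,x_0)$. The condition $V_4\ge0$
already ensures that $\lambda_{1,2}\ge0$ and that
$Y=(\lambda_x/2+\sqrt{\lambda_1\lambda_2})^{1/2}$ is real. The remaining
conditions in Eq.~\eqref{eq:cop} are $\mu_{1,2}\le\sqrt{\lambda_{1,2}}$
and
\begin{equation}
Y^2+Y\sqrt{2P_-}\ \ge\ \mu_1\sqrt{\lambda_2}+\mu_2\sqrt{\lambda_1}
=\tfrac12(P_+-P_-)\,,
\end{equation}
where $P_\pm=(\sqrt{\lambda_1}\pm\mu_1)(\sqrt{\lambda_2}\pm\mu_2)$. This
is automatic unless the right-hand side is positive. In that case it
reads $\sqrt2\,Y\ge\sqrt{P_+}-\sqrt{P_-}$, which we can square.

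We conclude that, \emph{for positive squared masses, \texttt{2-Inert} is
a global minimum if and only if the following three conditions hold.}
\begin{itemize}
\item[(G1)] $V_4\ge0$. For real couplings this means (B1) and (B2).
\item[(G2)] $\mu_1\le\sqrt{\lambda_1}$ and $\mu_2\le\sqrt{\lambda_2}$.
\item[(G3)] Either $\mu_1\sqrt{\lambda_2}+\mu_2\sqrt{\lambda_1}\le0$, or
\begin{equation}
\lambda_x\ge2\mu_1\mu_2
-2\sqrt{(\lambda_1-\mu_1^2)(\lambda_2-\mu_2^2)}\,.
\end{equation}
\end{itemize}

\section{Results}

\subsection{Two component DM}

The five competitors retained in Refs.~\cite{Boto2024,Romao2025} are
\texttt{F0DM1}, \texttt{F0DM2}, \texttt{F0DM0}, \texttt{F0DM0'} and
\texttt{F0CB}. They cover the angular minima at $r_3=0$, so
Sec.~\ref{sec:inert} proves the completeness that was observed there
numerically. The proof applies to the whole BFB region.

If $\Lambda_3v^2<m_{H_1}^2$ and $\Lambda_2v^2<m_{H_2}^2$, then
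$\mu_{1,2}<0$, and (G2) and (G3) are automatic. Given (G1), the potential
then increases along every ray with $\phi_3=0$, so \texttt{2-Inert} is
the only local minimum. For DM masses above $m_h/2$ this covers all
$\Lambda_{2,3}<m_h^2/(4v^2)\simeq0.0645$.

To compare the exact region with the one used in the scans, we take
$u=\lambda_3/9$ and
\begin{equation}
\label{eq:ex}
\begin{gathered}
\lambda_1=\lambda_2=9u\,,\qquad
\lambda_4=\lambda_5=\lambda_6=\xi u\,,\\
\lambda_7=\lambda_8=\lambda_9=\lambda''_{10}
=-\lambda''_{11}=-\lambda''_{12}=8u\,.
\end{gathered}
\end{equation}
Both DM candidates are neutral, since each charged state is heavier by
$4uv^2$ in squared mass. We have $D>0$, $R_k=\frac12$ and
$\Delta=\frac12$. At $\xi=-6$ the functions $(V_r+F)/u$ are, up to
permutations,
\begin{equation}
\begin{aligned}
\texttt{O}:&\quad 8(r_1-r_2)^2+(r_1+r_2-3r_3)^2\,,\\
\texttt{N}:&\quad 7(r_1+r_2-r_3)^2+2(r_1+r_2)^2+2r_3^2\,,\\
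\texttt{P}:&\quad \tfrac13(3r_1+3r_2-5r_3)^2\,,\\
\texttt{sCPv}:&\quad (r_1+r_2+r_3)^2\,,\\
\texttt{Q}:&\quad 0\,.
\end{aligned}
\end{equation}
The point $r=(1,1,1)$ is in the domain of \texttt{Q}, with
$\kappa_k=-(1+3\sqrt3\,i)/8$ in the basis where $d_k>0$. Hence
$V_4\ge0$ exactly when $\xi\ge-6$. The sufficient conditions used in
Ref.~\cite{Romao2025} require $\xi\ge7$, and those of Ref.~\cite{GOO}
require $\xi\ge-1$.

Here $\Lambda_2=\Lambda_3=(\xi-8)u/2$. Therefore \texttt{2-Inert} is the
global minimum throughout $-6\le\xi<7$, for any two DM masses. This
includes the endpoint $\xi=-6$, which a test of the quartic part alone
cannot decide. The example concerns stability only, and we have not
imposed experimental constraints on it.

The form \texttt{Q} can also describe the true vacuum. Take $\xi=-6$,
raise $\lambda_{1,2,3}$ to $10u$ and set all $m_{kk}^2=-m^2<0$. Then
$V\ge\sum(ur_k^2-m^2r_k)$. The minimum of the right-hand side, at
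$r_k=m^2/(2u)$, is attained by \texttt{Q} and by no other form.

\subsection{Complex couplings}

Fix the $|d_k|$ and all the real parameters, and vary the phase $\Phi$.
The scalar masses and the conditions (G2) and (G3) do not depend on
$\Phi$. By Eq.~\eqref{eq:mono}, if (G1) holds at one phase it holds at
all larger ones. The phases for which \texttt{2-Inert} is a global
minimum therefore form an interval $\Phi_c\le\Phi\le\pi$, or there are
none.

In particular, the vacuum is stable for every phase exactly when it is
stable in the real model with $D\le0$. It is stable for some phase
exactly when it is stable in the real model with $D\ge0$. Both questions
are answered by our explicit inequalities. We have no closed formula for
$\Phi_c$ when the two answers differ. In that case (G1) can be decided
with the test of Ref.~\cite{AA2}, and (G1)--(G3) remain necessary and
sufficient.

\subsection{Three component DM}

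Consider a Higgs doublet and three inert doublets, with a
$\Z2\times\Z2\times\Z2$ symmetry and positive squared masses. The inert
potential $V(0,\chi)$ is now Eq.~\eqref{eq:V}, and we take its couplings
to be real. Suppose that the three DM candidates are neutral and have
non-negative portal couplings. Then $A(n,\chi)\ge0$, so the full quartic
part is non-negative whenever the inert one is.

By Eq.~\eqref{eq:red}, the vacuum $(0,0,0,v)$ is a global minimum if and
only if the inert potential satisfies Eq.~\eqref{eq:flat} and
\begin{equation}
V_{\min}\ge-\tfrac18m_h^2v^2\,,
\end{equation}
with $V_{\min}$ given by Eq.~\eqref{eq:Vmin}. If a portal coupling is
negative, one must add the condition $V_4\ge0$ for all four doublets,
which we have not solved.

\section{Conclusions}

We have minimized the real $\Z2\times\Z2$ 3HDM potential exactly. At
fixed norms its angular minimum is given by at most eleven quadratic
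forms on polyhedral domains, with no exceptional couplings. This yields
the BFB conditions for the full potential, including flat directions,
and the global minimum for arbitrary masses.

For two component DM, conditions (G1)--(G3) describe the whole region in
which \texttt{2-Inert} is the global minimum. They can replace the
sufficient BFB conditions, the comparison of stationary points and the
numerical minimization used in scans. For any number of inert doublets,
only minima with a vanishing Higgs vev can coexist with the inert one.
With complex couplings, stability is monotonic in the physical phase.

All these results hold at tree level. The relic density and the
detection signals in the additional stable region remain to be studied.

\end{document}
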